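# A short proof of the error bound for over-the-air computation in correlated channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey, Bjelaković and Stańczak proved an error bound for computing a function over a multiple-access channel with correlated sub-Gaussian fading and noise. We give a short, self-contained proof of a stronger bound. After the channel is integrated out, the bound on the moment generating function factors over time, because the transmitters' random signs are independent over time. This makes any analysis of the correlation between users unnecessary. It also removes the penalty for that correlation from the result.

## 1. The theorem and previous work

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. We identify $\mathbb C$ with $\mathbb R^2$. The setting is that of [1].

**The channel.** There are $K$ transmitters and $M$ channel uses:
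$$
Y(m)=\sum_{k=1}^K H_k(m)x_k(m)+N(m),\qquad |x_k(m)|^2\le P,\qquad m=1,\dots,M.
$$
The coordinates of the fading vector $H\in\mathbb R^{2KM}$ have mean $0$ and variance $1$. The noise vector $N\in\mathbb R^{2M}$ has mean $0$. Their dependence is described by
$$
H=AR,\qquad N=BR,
$$
where $A,B$ are fixed real matrices and $R$ has independent coordinates of sub-Gaussian norm at most $1$. Since $H$ and $N$ are centered, replacing $R$ by $R-\mathbb ER$ changes neither. The assumption on $R$ then reads
$$
\mathbb E e^{bR_i}\le e^{b^2/2}\qquad(b\in\mathbb R). \tag{1}
$$
Expanding at $b=0$ shows that (1) implies $\mathbb ER_i=0$ and $\mathbb ER_i^2\le1$.

**The function.** Transmitter $k$ holds an arbitrary input $s_k$. The receiver wants
$$
f(s)=G(S),\qquad S=\sum_{k=1}^K f_k(s_k).
$$
The $f_k$ are bounded and measurable. The function $G$ is measurable on a measurable set $\mathcal D\subseteq\mathbb R$ containing all possible values of $S$, and
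$$
|G(x)-G(y)|\le\Phi(|x-y|)\qquad(x,y\in\mathcal D)
$$
for a strictly increasing $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. This is the class $\mathcal F_{\rm mon}$ of [1].

Let $\Delta$ be the maximum and $\bar\Delta$ the sum of the $K$ spreads $\sup f_k-\inf f_k$. We assume $\Delta>0$, since otherwise $f$ is constant. Put
$$
\rho=\frac{\Delta}{P},\qquad
L=\Big(\sqrt{\bar\Delta}\,\|A\|+\sqrt\rho\,\|B\|\Big)^2,\qquad
F=\frac LM\Big(\sqrt{\bar\Delta}\,\|A\|_F+\sqrt\rho\,\|B\|_F\Big)^2.
$$

Fading is called *user-uncorrelated* if, at each time, the real parts of any two users' coefficients are independent, and so are the imaginary parts.

**Theorem A** (Frey, Bjelaković and Stańczak [1, Theorem 1]). *Let $A_0$ be a matrix that generates user-uncorrelated fading, let $\eta\ge\|(A+A_0)(A-A_0)^\top\|$, and put*
$$
D=\Big(4\sqrt{2M}\,\bar\Delta\,\eta+\frac{4\Delta}{\sqrt{PM}}\|AB^\top\|_F\Big)^2.
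$$
*There are pre- and post-processing operations whose output $\bar f$ satisfies, for every input $s$ and every $\varepsilon>0$, with $t=\Phi^{-1}(\varepsilon)$,*
$$
\mathbb P\big(|\bar f-f(s)|\ge\varepsilon\big)\le
2\exp\Big(-\frac{Mt^2}{16F+D+4Lt}\Big)
+2\exp\Big(-\frac{Mt^2}{256F+32Lt}\Big). \tag{2}
$$

**Previous proofs.** Channels with independent fading and noise were treated earlier in [2]. To my knowledge, the argument of [1] is the only one given for Theorem A. It has ten lemmas, counting its supplement. It also imports a decoupling theorem, the bounded differences method and a norm inequality for off-diagonal parts of matrices.

That argument has two parts. One proves a Hanson–Wright inequality with explicit constants, by the method of Rudelson and Vershynin [4]. The other deals with the randomness of the matrix in the quadratic form, by comparing $A$ with $A_0$.

Ziemann [3] has since proved the Hanson–Wright inequality without decoupling. Inserting his proof into [1] is the simplest previous route that I know. It shortens the first part. The second part remains, because his inequality concerns a fixed matrix.

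## 2. What is new

We use the scheme of [1, 2]. Let $p_k=f_k(s_k)-\inf f_k$, so that $0\le p_k\le\Delta$ and $\sum_kp_k\le\bar\Delta$. Let $U_k(m)$ be independent uniform signs, independent of $R$. The transmitters send
$$
x_k(m)=\sqrt{p_k/\rho}\;U_k(m),
$$
which respects the power constraint. The receiver computes
$$
\hat S=\sum_k\inf f_k+\frac{\rho}{2M}\big(|Y|^2-\mathbb E|N|^2\big),
\qquad \bar f=G(\hat S).
$$
The case $\hat S\notin\mathcal D$, which [1] does not discuss, is covered by extending $G$ to $\mathbb R$ in Section 4.

**Theorem B.** *Let*
$$
F_*=\frac LM\big(\Delta\|A\|_F^2+\rho\|B\|_F^2\big).
$$
*For every input $s$ and every $t>0$,*
$$
\mathbb P\big(|\hat S-S|\ge t\big)\le2\exp\Big(-\frac{Mt^2}{22F_*+14Lt}\Big). \tag{3}
$$
*For every $\varepsilon>0$, with $t=\Phi^{-1}(\varepsilon)$,*
$$
\mathbb P\big(|\bar f-f(s)|\ge\varepsilon\big)\le2\exp\Big(-\frac{Mt^2}{88F_*+28Lt}\Big). \tag{4}
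$$

Since $\Delta\le\bar\Delta$, we have $F_*\le F$. Hence the right side of (4) is at most the second term of (2) alone. **Theorem B therefore implies Theorem A, with its stated constants, for every choice of $A_0$ and $\eta$.**

The proof quotes no concentration theorem. It is simpler than the combination of [1] and [3] in two ways.

- **The comparison with $A_0$ disappears.** The randomness of the matrix is handled by applying $e^x\le1+x+x^2$ to $M$ independent bounded variables (Step 3 below). This replaces Lemmas 1 and 4 of [1], including the trace decomposition and the bounded differences argument. It is the main new point.
- **One scalar estimate suffices.** Step 1 replaces the sub-exponential norm calculus of [1] and both auxiliary lemmas of [3].

Step 2 is Ziemann's argument [3], included in full. The Gaussian linearization in Step 1 is a standard device, used for example in [5]. The elementary estimate in Step 3 is the one familiar from proofs of Bernstein's inequality.

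## 3. Concentration of the received energy

**Proposition.** *Let $R$ have independent coordinates satisfying (1). Let $T$ be a random matrix, independent of $R$, formed by stacking independent blocks $T_1,\dots,T_M$ of two rows each. Suppose that $\|T\|^2\le L$ always and that $\mathbb E\|T\|_F^2\le w$, where $L,w>0$. Then $Z=|TR|^2$ satisfies*
$$
\mathbb P\big(|Z-\mathbb EZ|\ge u\big)\le2\exp\Big(-\frac{u^2}{L(88w+28u)}\Big)\qquad(u>0).
$$

*Proof.* Dividing $T$ by $\sqrt L$, and $u,w$ by $L$, we may assume $L=1$. Let $g$ be an independent standard Gaussian vector of the same length as $R$. Subscripts on $\mathbb E$ show which variable is integrated out.

**Step 1: diagonal forms.** By (1),
$$
\mathbb Ee^{R_i^2/4}=\mathbb Ee^{g_iR_i/\sqrt2}\le\mathbb Ee^{g_i^2/4}=\sqrt2.
$$
For $|a|\le1/4$ we have $(4a)^j\le16a^2$ for all $j\ge2$, so the exponential series gives
$$
e^{ax^2}\le1+ax^2+16a^2\big(e^{x^2/4}-1\big).
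$$
As $16(\sqrt2-1)<7$, it follows that $\mathbb Ee^{aR_i^2}\le\exp(a\,\mathbb ER_i^2+7a^2)$. By independence, every diagonal matrix $W$ with $\|W\|\le1/4$ satisfies
$$
\mathbb Ee^{R^\top WR}\le\exp\big(\mathbb E[R^\top WR]+7\|W\|_F^2\big). \tag{5}
$$
The vector $g$ also satisfies (1) and is rotation invariant. So with $g$ in place of $R$, (5) holds for every *symmetric* $W$ with $\|W\|\le1/4$.

**Step 2: integrate out $R$.** Fix $T$ and write $T^\top T=C_d+C_o$, the sum of its diagonal and off-diagonal parts. Both $T^\top T$ and $C_d$ lie between $0$ and $I$ in the semidefinite order. Hence $\|C_d\|\le1$ and $\|C_o\|\le1$. Also
$$
\|C_d\|_F^2+\|C_o\|_F^2=\|T^\top T\|_F^2\le\|T\|_F^2.
$$

Let $|\lambda|\le1/14$. With all coordinates but $R_i$ fixed, $2\lambda R^\top C_oR$ has the form $\alpha+\beta R_i$, and (1) says that $\mathbb Ee^{\alpha+\beta R_i}\le\mathbb Ee^{\alpha+\beta g_i}$. Replacing the coordinates one at a time gives
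$$
\mathbb E_Re^{2\lambda R^\top C_oR}\le\mathbb E_ge^{2\lambda g^\top C_og}.
$$
We have $\mathbb E_R[R^\top C_dR]=\mathbb E_RZ$ and $\mathbb E_g[g^\top C_og]=0$. So Cauchy–Schwarz and (5) yield
$$
\mathbb E_Re^{\lambda Z}
\le\Big(\mathbb E_Re^{2\lambda R^\top C_dR}\;\mathbb E_ge^{2\lambda g^\top C_og}\Big)^{1/2}
\le\exp\big(\lambda\,\mathbb E_RZ+14\lambda^2\|T\|_F^2\big). \tag{6}
$$

**Step 3: integrate out $T$.** The last exponent in (6) is a sum over the blocks. It equals $\sum_m\xi_m$, where
$$
\xi_m=\lambda\,\mathbb E_R|T_mR|^2+14\lambda^2\|T_m\|_F^2.
$$
Each $\xi_m$ depends only on $T_m$, so the $\xi_m$ are independent.

The $R_i$ are independent and centered with variance at most $1$, and each of the two rows of $T_m$ has length at most $1$. Thus
$$
0\le\mathbb E_R|T_mR|^2\le\|T_m\|_F^2\le2.
$$
Since $14|\lambda|\le1$, we get
$$
|\xi_m|\le2|\lambda|\,\|T_m\|_F^2\le1,
\qquad
\xi_m^2\le8\lambda^2\|T_m\|_F^2.
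$$
Using $e^x\le1+x+x^2$ for $|x|\le1$, we conclude that
$$
\mathbb Ee^{\lambda Z}\le\prod_m\mathbb Ee^{\xi_m}
\le\exp\Big(\sum_m\mathbb E(\xi_m+\xi_m^2)\Big)
\le\exp\big(\lambda\,\mathbb EZ+22\lambda^2w\big).
$$

Finally take $\lambda=\pm u/(44w+14u)$. Then $|\lambda|\le1/14$ and $22\lambda^2w\le|\lambda|u/2$. By Markov's inequality, each of the two tails has probability at most $e^{-|\lambda|u/2}$, as claimed. ∎

## 4. Proof of Theorem B

**The inner sum.** Define the random linear map $Q:\mathbb C^{KM}\to\mathbb C^M$ by
$$
(Qh)(m)=\sum_k\sqrt{p_k}\,U_k(m)h_k(m),
$$
and regard it as a real matrix. Put $T=QA+\sqrt\rho\,B$, so that $TR=\sqrt\rho\,Y$.

The two rows of $T$ belonging to time $m$ depend only on $U_1(m),\dots,U_K(m)$. These blocks are therefore independent of one another and of $R$. Cauchy–Schwarz gives $\|Q\|^2\le\sum_kp_k\le\bar\Delta$, and so $\|T\|^2\le L$.

The signs are centered and orthonormal. Hence, for fixed $h\in\mathbb C^{KM}$ and $\nu\in\mathbb C^M$,
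$$
\mathbb E_U\big|Qh+\sqrt\rho\,\nu\big|^2=\sum_{k,m}p_k|h_k(m)|^2+\rho|\nu|^2. \tag{7}
$$
We use this identity twice. Summing it over the pairs $(h,\nu)$ of corresponding columns of $A$ and $B$ gives
$$
\mathbb E\|T\|_F^2\le\Delta\|A\|_F^2+\rho\|B\|_F^2=MF_*/L.
$$
Applying it to $(H,N)$ and using $\mathbb E|H_k(m)|^2=2$ gives $\mathbb E|TR|^2=2M\sum_kp_k+\rho\,\mathbb E|N|^2$. Therefore
$$
\hat S-S=\frac{|TR|^2-\mathbb E|TR|^2}{2M}.
$$
The Proposition, with $w=MF_*/L$ and $u=2Mt$, is now exactly (3).

**The outer function.** If $\mathcal D=\mathbb R$, then $|\bar f-f(s)|\le\Phi(|\hat S-S|)$, and (4) follows even with the constants of (3).

For general $\mathcal D$, keep $G$ unchanged on $\mathcal D$ and use a McShane-type extension:
$$
G(x)=\inf_{y\in\mathcal D}\big\{G(y)+\Phi(2|x-y|)\big\}\qquad(x\notin\mathcal D).
$$
We claim that
$$
|G(x)-G(S)|\le\Phi(2|x-S|)\qquad(x\in\mathbb R,\ S\in\mathcal D). \tag{8}
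$$
This is clear for $x\in\mathcal D$. For $x\notin\mathcal D$, taking $y=S$ gives the upper bound on $G(x)$. For the lower bound, every $y\in\mathcal D$ satisfies $|y-S|\le2\max\{|x-y|,|x-S|\}$, so
$$
G(S)-G(y)\le\Phi(2|x-y|)+\Phi(2|x-S|).
$$
Rearranging and taking the infimum over $y$ proves (8).

The extension is measurable. Indeed, outside $\mathcal D$ the set $\{G<c\}$ agrees with a union of intervals centered at points of $\mathcal D$. The one-point intervals lie in $\mathcal D$ and can be dropped. The union of the others has countably many components, so it is Borel.

By (8), the event $|\bar f-f(s)|\ge\varepsilon$ implies $|\hat S-S|\ge\Phi^{-1}(\varepsilon)/2$. Applying (3) with $t/2$ in place of $t$ gives (4). This proves Theorem B, and with it Theorem A. ∎

If $\varepsilon$ is not in the range of $\Phi$, the same proof applies with $\Phi^{-1}(\varepsilon)=\inf\{r:\Phi(r)\ge\varepsilon\}$. When this infimum is infinite, the error event is empty.

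## 5. Comparison with the original result

These remarks are not needed for the proof. In the first two, $R$ is standard Gaussian and the noise is white and independent of the fading, with variance $\sigma^2$ per real coordinate. Thus $\|B\|=\sigma$ and $\|B\|_F^2=2M\sigma^2$.

**Fully correlated users.** Suppose that $K\ge2$ users share one fading coefficient, whose real and imaginary parts are independent and are drawn afresh at each time. Then $\|A\|^2=K$ and $\|A\|_F^2=2KM$. So $L$ and $F_*$ do not depend on $M$, and (4) decays exponentially in $M$.

The bound (2) does not tend to zero here. For any admissible $A_0$, the symmetric part of $(A+A_0)(A-A_0)^\top$ is $AA^\top-A_0A_0^\top$. Its entry for the real parts of two different users at the same time is $1$. Hence $\eta\ge1$ and $D\ge32M\bar\Delta^2$. The first term of (2) is then at least $2\exp(-t^2/(32\bar\Delta^2))$ for every $M$.

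**Dependence on the number of users.** Consider the mean of $K$ numbers in $[0,1]$, with $f_k(s_k)=s_k/K$ and independent fading coordinates. Then $\rho=1/(KP)$ and
$$
L=(1+\sigma\sqrt\rho)^2,\qquad F_*=2L(1+\rho\sigma^2),\qquad F\ge2KL.
$$
For fixed accuracy and confidence, (2) requires $M$ to grow linearly in $K$, whereas (4) allows $M$ to stay bounded. The latter behavior was known for independent channels from [2], and it now follows from the general theorem.

At the input $(1,\dots,1)$, the coordinates of $\sqrt\rho\,Y$ are independent centered Gaussians of variance $1+\rho\sigma^2$. Hence
$$
\operatorname{Var}\hat S=\frac{(1+\rho\sigma^2)^2}{M}\ge\frac{F_*}{4M},
$$
so $F_*$ has the correct order in this example.

**Lemma 1 of [1].** Avoiding this lemma also closes a gap, since it can fail when the variances are unequal. Let $X_i$ be independent variables satisfying (1). Let $\alpha_i$ be random weights, independent of the $X_i$, with $|\alpha_i|\le1$ and $\sum_i\alpha_i^2\le v$. With its parameter $c=1/2$, the lemma asserts that for $|\lambda|<1/4$,
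$$
\mathbb Ee^{\lambda\sum_i(\alpha_iX_i^2-\mathbb E[\alpha_iX_i^2])}
\le e^{8\lambda^2v}\,\mathbb Ee^{\lambda\sum_i(\alpha_i-\mathbb E\alpha_i)}.
$$
Let $\zeta,X_1,\dots,X_{64}$ be independent uniform signs, and put $\alpha_i=\zeta$ for $i\le64$. For $64<i\le128$, put $X_i=0$ and $\alpha_i=-\zeta$. With $v=128$ and $\lambda=1/32$, the assertion becomes $\cosh2\le e$, which is false. Step 3 keeps the variances inside $\mathbb E_R|T_mR|^2$, so our proof does not need them to be equal.
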